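\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}{{\textsc{tv}}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Cutoff can fail on anisotropic Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On regular graphs whose second eigenvalue is asymptotically optimal, simple random walk has cutoff at the entropic time. Bordenave and Lacoin conjectured that this fails once the edge types carry unequal weights. We prove their conjecture for all nonuniform symmetric weights, in a stronger form: the spectrum can be optimal while the walk has no cutoff at all. We also answer their questions on whether optimality for one choice of weights forces it for another (it never does). For suitable weights, we show that the entropic time can be exceeded by an arbitrarily large factor from every starting point. The main step is a comparison of entropies between the regular tree and a tree of cycles with the same spectral radius.
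\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the extent to which an optimal spectral gap determines the mixing time of a random walk. For simple random walk on $d$-regular graphs, it does so completely. Lubetzky and Peres~\cite{LP} showed that if the largest nontrivial eigenvalue, in absolute value, tends to the spectral radius of the $d$-regular tree, then the walk has cutoff at time $\frac d{d-2}\log_{d-1}n$, the earliest time that the degree permits. Other proofs appear in~\cite{Her,Oza}, and other sufficient conditions in~\cite{Alt,BL,GK}. We show that, among symmetric anisotropic walks, this theorem holds for the uniform weights only.

For a Markov chain with kernel $P$ and stationary law $\pi$, write
\[
d_\tv^{(x)}(t)=\|P^t(x,\cdot)-\pi\|_\tv\,,\qquad \tmix^{(x)}(\epsilon)=\min\{t: d_\tv^{(x)}(t)\leq\epsilon\}\,,
\]
and let $\tmix(\epsilon)=\max_x\tmix^{(x)}(\epsilon)$. A sequence of chains has \emph{cutoff} if the ratio $\tmix(\epsilon)/\tmix(1-\epsilon)$ tends to $1$ for each fixed $\epsilon\in(0,1)$.

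The role of uniformity can be seen on the tree. There, one probability measure on rays describes where the walk goes, and another describes which rays are responsible for the spectral radius. For uniform weights the two agree. Otherwise they are mutually singular, so one may hope to close cycles along the rays that the walk follows without affecting the spectrum. The difficulty is that a fixed amount of entropy must be lost per step, and so a positive fraction of the trajectory must lie on cycles.

We use the setting of Bordenave and Lacoin~\cite{BL}. Fix $d\geq3$ and an involution $i\mapsto i^*$ of the alphabet $[d]$. A \emph{Schreier graph} is a set $V$ together with permutations $x\mapsto xi$, for $i\in[d]$, such that $(xi)i^*=x$. A \emph{weight vector} is a probability vector $p$ on $[d]$ with $p_i=p_{i^*}>0$. The \emph{$p$-walk} moves from $x$ to $xi$ with probability $p_i$, and its kernel is denoted by $P_p$.

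The reduced words (those in which $i$ is never followed by $i^*$) form a group, whose Cayley graph is the $d$-regular tree $T$. If $(W_t)$ is the $p$-walk on $T$ from the empty word $e$, then $(xW_t)$ is the $p$-walk from $x$ on any Schreier graph. With $H$ denoting Shannon entropy, let
\[
\rho_p=\|P_p\|_{\ell^2(T)}<1\,,\qquad h_p=\lim_{t\to\infty}\frac{H(W_t)}t>0\,.
\]
For a Schreier graph $G$ on $n$ vertices, let $\rho_p(G)$ be the norm of $P_p$ on functions of zero sum. The tree gives two universal lower bounds as $n\to\infty$ (see~\cite[\S1]{BL}):
\begin{equation}\label{eq:universal}
\rho_p(G)\geq\rho_p-o(1)\,,\qquad \min_x\tmix^{(x)}(1-\epsilon)\geq(1-o(1))\,h_p^{-1}\log n\,.
\end{equation}
Call a sequence $(G_n)$, with $n$ ranging over an infinite set, \emph{$p$-Ramanujan} if $\rho_p(G_n)\to\rho_p$. Call $h_p^{-1}\log n$ the \emph{entropic time}.

It is proved in~\cite{BL} that every $p$ has an associated weight vector $\hat p$ such that the $p$-walk has cutoff at the entropic time on every $\hat p$-Ramanujan sequence. Bordenave and Lacoin conjectured that, for every nonuniform $p$, some $p$-Ramanujan sequence fails to mix at the entropic time. They noted that all known examples were Ramanujan for all weights at once, and posed two problems~\cite[\S1]{BL}:
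\begin{enumerate}[(A)]
\item Is there a sequence that is Ramanujan for one weight vector and not for another?
\item Is there such a sequence for every ordered pair of distinct weight vectors?
\end{enumerate}

To state our answers, let $v_i^p$ be the probability that $(W_t)$ ever visits the one-letter word $i$. Let $p'$ be the weight vector with $p'_i$ proportional to $\sqrt{v^p_i}/(1-v^p_i)$.

\begin{maintheorem}\label{thm:cutoff}
Let $p,q$ be weight vectors with $q\neq p'$. There are $\epsilon,c>0$ and a $q$-Ramanujan sequence on which the $p$-walk satisfies
\[
\tmix(1-\epsilon)\leq(1+c+o(1))\,h_p^{-1}\log n\,,\qquad \tmix(\epsilon)\geq(1+2c-o(1))\,h_p^{-1}\log n\,.
\]
Moreover, $p'=p$ only if $p$ is uniform. Hence, for every nonuniform $p$, there is a $p$-Ramanujan sequence on which the $p$-walk has no cutoff.
\end{maintheorem}

In particular $\hat p=p'$, and no other weight vector can replace it in the theorem of~\cite{BL}. The next result settles (A) and (B).

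\begin{maintheorem}\label{thm:AB}
For any weight vectors $p\neq q$, there is a $q$-Ramanujan sequence that is not $p$-Ramanujan.
\end{maintheorem}

The delay in Theorem~\ref{thm:cutoff} is produced by a small set of starting points. When the weights are far from uniform, it can affect all of them.

\begin{maintheorem}\label{thm:every}
For every $K$ there are $d$, a weight vector $p$ and a $p$-Ramanujan sequence on which, for each fixed $\epsilon\in(0,1)$ and all large $n$,
\[
\min_x\tmix^{(x)}(1-\epsilon)\geq K\,h_p^{-1}\log n\,.
\]
\end{maintheorem}

We do not know whether a delay from typical starting points is possible for every nonuniform $p$, or whether it can occur on transitive graphs.

Our entropy comparison resembles that of Ben-Hamou, Lubetzky and Peres~\cite{BLP}, who separated the mixing times of two walks on a random graph by proving a strict inequality between their entropies on a tree. We compare instead one walk on two infinite graphs. From~\cite{BLP} we take the treatment of the worst starting point: the walk first spreads out, and then concentration permits a union bound over all starting points. Planting a small graph in a nearly Ramanujan one goes back to Kahale~\cite{Kah}; see also~\cite{AGS,MM}. Expanders without cutoff, with no claim of spectral optimality, were constructed in~\cite{LS}.

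Theorems~\ref{thm:cutoff} and~\ref{thm:AB} follow from two propositions. The first, proved in Section~\ref{sec:worst}, reduces them to statements about an infinite graph. The second, proved in Section~\ref{sec:entropy}, supplies that graph. Theorem~\ref{thm:every} is proved in Section~\ref{sec:every}.

\begin{proposition}\label{prop:transfer}
Let $\cH$ be an infinite, connected, simple Schreier graph with root $o$, such that $\|P_q\|_{\ell^2(\cH)}\leq\rho_q$.
\begin{enumerate}[(a)]
\item If $\limsup_t H(oW_t)/t<h_p$ for the $p$-walk, then there is a $q$-Ramanujan sequence satisfying the two bounds of Theorem~\ref{thm:cutoff}.
\item If $\|P_p\|_{\ell^2(\cH)}>\rho_p$, then some $q$-Ramanujan sequence is not $p$-Ramanujan.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:infinite}
A graph as in (a) exists whenever $q\neq p'$, and a graph as in (b) exists whenever $q\neq p$. Moreover, $p'=p$ only if $p$ is uniform.
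\end{proposition}

\section{Random walk from the worst starting point}\label{sec:worst}

This section contains the proof of Proposition~\ref{prop:transfer}. The letters $c,C$ denote positive constants independent of $n$, and $h=h_p$.

For even $n$, form a random Schreier graph on $n$ vertices using a uniform permutation for each pair $i\neq i^*$ and a uniform perfect matching for each $i=i^*$, all independent. Let $S_i$ be the permutation matrices. We use two properties of this model.
\begin{enumerate}[(i)]
\item (Bordenave and Collins~\cite{BC}.) Fix $r\times r$ matrices $a_i$ with $a_{i^*}=a_i^*$. The norm of $\sum_i a_i\otimes S_i$ on $\mathbb C^r\otimes\mathbf 1^\perp$ converges in probability to the norm of the corresponding operator on $\mathbb C^r\otimes\ell^2(T)$.
\item With high probability, every ball of radius $c_d\log n$ contains at most one cycle, where $c_d>0$ depends only on $d$. Also, for fixed $R$, all but $o(n)$ balls of radius $R$ are trees. Both are standard first-moment estimates (see~\cite{BC}); loops and double edges count as cycles.
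\end{enumerate}
We may therefore fix a sequence $G^0=G_n^0$ that is Ramanujan for $p$, $q$ and $\hat p$. We may also fix $R\to\infty$, with $R\leq\log\log n$, such that all but $o(n)$ balls of radius $R+2$ in $G^0$ are trees. By~\cite{BL}, the $p$-walk on $G^0$ satisfies
\begin{equation}\label{eq:T0}
t_0:=\tmix(1/10)=(1+o(1))\,h^{-1}\log n\,.
\end{equation}

Let $\cC$ be a connected subgraph of $\cH$ with at most $n^{1/4}$ vertices. We plant two disjoint copies of $\cC$ in $G^0$ as follows. Call $(x,i)$ \emph{free} if $x$ is a vertex of one of the copies and has no $i$-edge there. If $i\neq i^*$, the letters $i$ and $i^*$ are free equally often. If $i=i^*$, the letter $i$ is free an even number of times, since there are two copies. So the free half-edges split into pairs $\{(x,i),(x',i^*)\}$. For each pair, choose an edge $yi=y'$ of $G^0$, delete it, and set
\[
xi=y'\,,\qquad yi=x'\,.
\]
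Choose the deleted edges to have tree neighborhoods of radius $R+1$, and to be at mutual distance at least $D=\frac14\log_d n$. This can be done greedily, as each of the $O(n^{1/4})$ choices excludes $O(n^{1/4})$ edges. The result is a Schreier graph $G$ on $(1+o(1))n$ vertices.

\begin{lemma}\label{lem:plant}
The graphs $G$ form a $q$-Ramanujan sequence.
\end{lemma}

\begin{proof}
Let $\widehat\cC$ be obtained from $\cC$ by attaching a branch of $T$ at each free half-edge. This Schreier graph covers $\cH$, so its return probabilities are at most those of $\cH$. Consequently $\|P_q\|_{\ell^2(\widehat\cC)}\leq\rho_q$.

Let $U$ be the vertex set of the two copies of $\cC$, and put
\[
\vartheta(x)=\frac\pi2\min\Big\{1,\frac{(\dist(x,U)-1)_+}R\Big\}\,,\qquad \chi_1=\cos\vartheta\,,\quad\chi_2=\sin\vartheta\,.
\]
Let $f$ be a real unit vector of zero sum on $G$. Since $1-\cos(\vartheta(x)-\vartheta(y))=O(R^{-2})$ along every edge,
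\[
\langle f,P_qf\rangle=\langle\chi_1f,P_q\chi_1f\rangle+\langle\chi_2f,P_q\chi_2f\rangle+O(R^{-2})\,.
\]
On the support of $\chi_1$, the graph $G$ agrees with two copies of $\widehat\cC$. So the first term is at most $\rho_q\|\chi_1f\|^2$ in absolute value.

On the support of $\chi_2$, the graph $G$ agrees with $G^0$. As $\chi_2\neq1$ at only $o(n)$ vertices, Cauchy--Schwarz gives $|\sum\chi_2f|=|\sum(1-\chi_2)f|=o(\sqrt n)$. So the second term is at most $\rho_q(G^0)\|\chi_2f\|^2+o(1)$ in absolute value. Since $\chi_1^2+\chi_2^2=1$, we get $\rho_q(G)\leq\rho_q+o(1)$. The reverse bound is~\eqref{eq:universal}.
\end{proof}

Part (b) of the proposition follows at once. Take a finitely supported unit vector $f$ on $\cH$ with $\langle f,P_pf\rangle>\rho_p$, and let $\cC$ be the subgraph induced on a ball containing its support. In $G$, subtracting the mean from $f$ changes its Rayleigh quotient by $O(1/n)$. Thus $\liminf\rho_p(G)>\rho_p$.

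We turn to part (a); all walks in the rest of this section are $p$-walks. Fix $\eta\in(0,h/2)$ such that $H(oW_t)\leq(h-2\eta)t$ for large $t$. For a small constant $\sigma>0$, set
\[
L=\lfloor\sigma\log n\rfloor\,,\qquad s=\lfloor\eta L/(16h)\rfloor\,.
\]
We will plant a ball of radius $L$ from which some edges have been removed. The walk from $o$ should have a fair chance of avoiding these edges, while the walk from any vertex should have a fair chance of finding one quickly.

\begin{lemma}\label{lem:exits}
For large $n$ there is a set $\cE$ of edges of $\cH$ with the following properties.
\begin{enumerate}[(1)]
\item The walk from $o$ crosses an edge of $\cE$ within $L$ steps with probability at most $\eta/(2h)$.
\item For every $x$ within distance $L$ of $o$, the walk from $x$ crosses an edge of $\cE$ within $2s$ steps with probability at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
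As quadratic forms, $I-P_p\geq\min_i(p_i/q_i)\,(I-P_q)$. The norm of a nonnegative symmetric kernel is the top of its spectrum, so $r:=\|P_p\|_{\ell^2(\cH)}<1$. In particular $P_p^t(x,y)\leq r^t$.

Put each edge in $\cE$ independently with probability $\eta/(4hL)$. The probability in~(1) has mean at most $\eta/(4h)$, so (1) holds with probability at least $1/2$.

For (2), let $\Phi_x$ be the probability, given $\cE$, that one of the steps $s+1,\dots,2s$ of the walk from $x$ crosses an edge of $\cE$. The expected number of pairs of these steps that use the same edge is at most $Cs$. By Markov's inequality and Cauchy--Schwarz, these steps use at least $cs$ distinct edges with probability at least $1/2$. Since $s\asymp L$, it follows that $\E\Phi_x\geq c$.

Changing the status of an edge $a$ changes $\Phi_x$ by at most $\mu(a)$, the expected number of these steps that cross $a$. We have $\mu(a)\leq Cr^s$ and $\sum_a\mu(a)=s$, whence $\sum_a\mu(a)^2\leq Csr^s$. The Hoeffding--Azuma inequality yields
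\[
\P\big(\Phi_x\leq\tfrac12\E\Phi_x\big)\leq\exp(-c\,r^{-s}/s)\,.
\]
A union bound over the at most $d^{L+1}$ choices of $x$ shows that (2) holds with probability $1-o(1)$.
\end{proof}

Remove $\cE$ from the subgraph induced on the ball of radius $L$ about $o$, and let $\cC$ be the component of $o$. For small $\sigma$ it has at most $n^{1/4}$ vertices. Let $G$ be the graph obtained by planting $\cC$.

\begin{lemma}\label{lem:upper}
If $\sigma$ is small enough, there are constants $j$ and $c>0$ such that $d_\tv^{(x)}(2s+j+t_0)\leq1-c$ for all $x\in G$ and all large $n$.
\end{lemma}

\begin{proof}
Let $\partial$ be the set of endpoints of the edges deleted from $G^0$, so that $|\partial|=O(d^L)$. Call a vertex of $G^0$ \emph{far} if its distance from $\partial$ is at least $j$. On $G^0$ we have $P_p^t(y,z)\leq r_0^t+1/n$ for some fixed $r_0<1$. Any vertex is within distance $D/2-1$ of at most one deleted edge. Therefore the walk on $G^0$ from a far vertex $y$ hits $\partial$ by time $t_0$ with probability at most
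\[
\frac{2r_0^j}{1-r_0}+|\partial|\Big(\frac{r_0^{D/2-1}}{1-r_0}+\frac{t_0+1}n\Big)\,.
\]
This is below $1/2$ if $j$ is large and $\sigma$ is small. The walks on $G$ and $G^0$ agree until they hit $\partial$. So, on $G$, we have $d_\tv^{(y)}(t_0)\leq\frac12+\frac1{10}+o(1)\leq\frac23$.

From a vertex of a copy of $\cC$, the walk on $G$ reaches $\partial$ within $2s$ steps with probability at least $c$, by Lemma~\ref{lem:exits}(2). From a vertex of $G^0$ that is not far, some path of at most $j$ steps leads to a far vertex, because the deleted edges have tree neighborhoods. Thus, from any $x$, the walk reaches a far vertex by time $2s+j$ with probability at least some $c'>0$. By the strong Markov property and the monotonicity of $d_\tv^{(y)}$, we get $d_\tv^{(x)}(2s+j+t_0)\leq1-c'/3$.
\end{proof}

It remains to show that the walk from $o$ is delayed. Let $A$ be the set of vertices of $\cH$ at which the law of $oW_L$ has mass at least $e^{-(h-\eta)L}$. Then $|A|\leq e^{(h-\eta)L}$, and Markov's inequality gives
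\[
\P(oW_L\in A)\geq1-\frac{h-2\eta}{h-\eta}\geq\frac\eta h\,.
\]
By Lemma~\ref{lem:exits}(1), the walk on $G$ from a copy of $o$ lies at time $L$ in the corresponding copy of $A\cap\cC$ with probability at least $\eta/(2h)$.

Let $t_1=\lfloor h^{-1}(\log n+\eta L/2)\rfloor$. By the Shannon--McMillan--Breiman theorem for random walks on groups~\cite{KV}, with high probability the product of the next $t_1-L$ increments lies in a deterministic set of $e^{h(t_1-L)+o(t_1)}$ words. Hence, with probability at least $\eta/(2h)-o(1)$, the position at time $t_1$ lies in a deterministic set of size
\[
e^{ht_1-\eta L+o(\log n)}=n\,e^{-\eta L/2+o(\log n)}=o(n)\,.
\]
So $d_\tv^{(o)}(t_1)\geq\eta/(3h)$ for large $n$. Together with~\eqref{eq:T0} and Lemmas~\ref{lem:plant} and~\ref{lem:upper}, this proves part (a), with $c=\eta\sigma/4$ and $\epsilon$ small enough. \qed

\section{Entropy comparison on a tree of cycles}\label{sec:entropy}

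We now prove Proposition~\ref{prop:infinite}, starting with some classical formulas on the tree (see, e.g.,~\cite{Led}). Vectors in $(0,1)^d$ will always be invariant under $i\mapsto i^*$. For such a vector $t$ and a reduced word $w=i_1\cdots i_k$, put $t(w)=t_{i_1}\cdots t_{i_k}$.

Call $v$ \emph{balanced} if $\sum_i v_i/(1+v_i)=1$. A balanced vector defines a random infinite reduced word $\xi=\xi_1\xi_2\cdots$ through
\begin{equation}\label{eq:ray}
\P(\xi_1\cdots\xi_k=w)=\frac{v(w)}{1+v_{i_k}}\,.
\end{equation}
Its letters form an irreducible Markov chain with kernel $K_v(j,i)=v_i(1+v_j)/(1+v_i)$ for $i\neq j^*$. Since $d\geq3$, this kernel determines $v$.

Given a weight vector $p$ and $\theta>0$, define $t_i=t_i(\theta)\in(0,1)$ and $E=E(\theta)$ by
\begin{equation}\label{eq:t}
\frac{t_i}{1-t_i^2}=\theta p_i\,,\qquad E=\frac1\theta+\sum_ip_it_i\,.
\end{equation}
Direct computation gives
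\begin{equation}\label{eq:eigen}
(E-P_p)\,t(\cdot)=\theta^{-1}\delta_e\quad\text{on }T\,,\qquad\quad \theta^2E'(\theta)=\sum_i\frac{t_i^2}{1+t_i^2}-1\,.
\end{equation}
Each $t_i$ increases from $0$ to $1$, so $E$ has a unique minimizer $\theta_*$. Let $u^p=t(\theta_*)$. Its entrywise square is balanced, and $E(\theta_*)=\rho_p$ by the Akemann--Ostrand formula~\cite{AO}. For $\theta<\theta_*$ we have $t(\cdot)\in\ell^2(T)$, by~\eqref{eq:ray} applied to $(u^p)^2$. Therefore
\begin{equation}\label{eq:green}
\sum_{k\geq0}E^{-k-1}\,\P(W_k=w)=\theta\,t(w)\qquad(\theta<\theta_*)\,.
\end{equation}
In particular, $\P(W_k=w)$ depends only on $k$ and on how many letters of $w$ lie in each pair $\{i,i^*\}$.

The value of $\theta$ at which $t(\theta)$ is balanced is smaller than $\theta_*$, and there $E=1$. By~\eqref{eq:green}, this balanced vector is the vector $v^p$ of hitting probabilities, and $W_k$ visits $w$ with probability $v^p(w)$. The ray to which $W_k$ converges has the law~\eqref{eq:ray} with $v=v^p$.

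By~\eqref{eq:t}, the vector $u^q$ determines $q$, and
\begin{equation}\label{eq:pprime}
(u^q)^2=v^p\quad\Longleftrightarrow\quad q=p'\,.
\end{equation}
If $p'=p$, then $p_i$ is proportional both to $\sqrt{v^p_i}/(1-v^p_i)$ and to $v^p_i/(1-(v^p_i)^2)$. Hence $\sqrt{v^p_i}/(1+v^p_i)$ does not depend on $i$. This forces $v^p$, and therefore $p$, to be constant, proving the last assertion of the proposition.

For the construction, fix $q$, write $u=u^q$, and let $v\neq u^2$ be a balanced vector. Let $\nu$ be the stationary law of $K_v$. The factors $1+v_i$ and $1+u_i^2$ cancel in the relative entropy rate of $K_v$ with respect to $K_{u^2}$, so that rate equals $\sum_i\nu_i\log(v_i/u_i^2)$. It is positive because the kernels differ. Fix $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:drift}
\omega_i:=(1-\delta)\frac{v_i}{u_i^2}\qquad\text{satisfies}\qquad\sum_i\nu_i\log\omega_i>0\,,
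\end{equation}
and put $C_0=3\max_i|\log\omega_i|$.

Choose a two-letter set $J$ closed under $*$: either a pair $\{a,a^*\}$ or two self-inverse letters. For a large integer $m$, there are two reduced words of length $2m$ in the letters of $J$. They are inverses of each other, and we call them $\alpha$ and $\alpha^{-1}$.

We build $\cH$ outward from $o$, together with a weight $\phi:\cH\to(0,1]$. The root is declared a \emph{base}, with $\phi(o)=1$. At each base $x$, do the following.
\begin{itemize}
\item Attach a new component of $J$-edges through $x$. If $\phi(x)\geq e^{-3C_0}$, it is the cycle of length $4m$ spelled by $\alpha^2$. Otherwise it is a bi-infinite path.
\item For each vertex $y$ of this component, and each $i\notin J$ for which $y$ has no $i$-edge yet, attach a new base $yi$.
\end{itemize}
Edges with labels outside $J$ are called \emph{bridges}. Every edge joins a \emph{parent} to a \emph{child} one step farther from $o$, and moving to a child is moving \emph{down}. The vertex of a cycle opposite its base is its \emph{antipode}. Antipodes have two parents, and all other vertices except $o$ have one. If $y=xi$ is a child of $x$, set
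\begin{equation}\label{eq:phi}
\phi(y)=\min\{1,\omega_i\phi(x)\}\,,
\end{equation}
where for an antipode we use the parent on the arc spelled by $\alpha$.

We will need that
\begin{equation}\label{eq:lip}
|\log\phi(x)-\log\phi(y)|\leq C_0\qquad\text{for every edge }xy\,.
\end{equation}
This is clear from~\eqref{eq:phi}, except at the second parent of an antipode. Iterating~\eqref{eq:phi} along an arc from the base $z$ gives the value $\min\{\Sigma_0,\dots,\Sigma_{2m-1},\Sigma_{2m}+\log\phi(z)\}$ for $\log\phi$ at the antipode, where $\Sigma_l$ is the sum of $\log\omega_i$ over the last $l$ letters of the arc. For the two arcs, these sums differ by at most $2\max_i|\log\omega_i|$. This gives~\eqref{eq:lip}.

\begin{lemma}\label{lem:norm}
If $m$ is large enough, then $\|P_q\|_{\ell^2(\cH)}\leq\rho_q$.
\end{lemma}

\begin{proof}
Let $\theta=\theta_*$ for the vector $q$, and let $\kappa_i=u_i^2/(1-u_i^2)$. By~\eqref{eq:t}, we have $(\theta q_i)^2=\kappa_i(1+\kappa_i)$ and $\theta\rho_q=1+\sum_i\kappa_i$. For $B\in[0,1]$, the function
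\[
\psi_i(B)=\frac{u_i^2B}{1-(1-u_i^2)B}\qquad\text{satisfies}\qquad(\kappa_i+\psi_i(B))(\kappa_i+1-B)=\kappa_i(1+\kappa_i)\,.
\]
So if $y=xi$ is a child of $x$ and $B_y\in[0,1]$, then for any real $f$,
\[
2\theta q_i|f(x)f(y)|\leq(\kappa_i+\psi_i(B_y))f(x)^2+(\kappa_i+1-B_y)f(y)^2\,.
\]
Summing over the edges, it suffices to find numbers $B_y$ such that, for every $x$,
\begin{equation}\label{eq:load}
\#\{\text{parents of }x\}\,(1-B_x)+\sum_{y=xi\text{ a child of }x}\psi_i(B_y)\leq1\,.
\end{equation}

Let $\lambda_0=\max_i4u_i^2/(1+3u_i^2)<1$. Then $u_i^2\leq\lambda_0$, and $\psi_i(B)\leq\lambda_0B$ for $B\leq3/4$. Fix $\lambda\in(\lambda_0,1)$, and then $\tau\in(0,\frac1{12d})$ so small that
\[
\frac{\lambda_0}{1-2\sqrt\tau}\leq\lambda\,,\qquad\frac{1-\delta}{1-2\sqrt\tau}\leq1-\frac\delta2\,.
\]
For $y\neq o$, we take $B_y=\beta_y+\gamma_y$, defined as follows. Set $\beta_y=0$ at antipodes, and otherwise $\beta_y=\tau\phi(y)/(1+v_i)$, where $i$ is the letter leading from the parent to $y$. Set $\gamma_y=\frac23\lambda^l$ if $y$ is a non-base vertex of a cycle at distance $l$ from its antipode, and otherwise $\gamma_y=0$. Then
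\begin{equation}\label{eq:psi}
\psi_i(B_y)\leq\frac{u_i^2\beta_y}{1-2\sqrt\tau}+\lambda\gamma_y\,.
\end{equation}
Indeed, if $\gamma_y\geq\sqrt\tau$ then $\psi_i(B_y)\leq\lambda_0(1+\sqrt\tau)\gamma_y\leq\lambda\gamma_y$. Otherwise $B_y\leq2\sqrt\tau$, and so $\psi_i(B_y)\leq u_i^2B_y/(1-2\sqrt\tau)$.

Suppose that $x$ has one parent, from which it is reached by the letter $j$. By~\eqref{eq:phi} and the fact that $v$ is balanced,
\[
\sum_{y=xi\text{ a child of }x}u_i^2\beta_y\leq(1-\delta)\tau\phi(x)\sum_{i\neq j^*}\frac{v_i}{1+v_i}=(1-\delta)\beta_x\,.
\]
Thus the sum in~\eqref{eq:load} is at most $(1-\delta/2)\beta_x+\lambda\sum_y\gamma_y$. If $x$ is not the base of a cycle, then $\lambda\sum_y\gamma_y=\gamma_x$. If it is, then $\lambda\sum_y\gamma_y=\frac43\lambda^{2m}$, which for large $m$ is at most $\frac\delta2\beta_x$ because $\beta_x\geq\frac12\tau e^{-3C_0}$. In both cases the sum is at most $B_x$, and~\eqref{eq:load} holds.

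At an antipode, the left side of~\eqref{eq:load} is at most $\frac23+2d\tau$. At the root, it is at most $2d\tau+\frac43\lambda^{2m}$. Both are below $1$ for large $m$.
\end{proof}

A reduced word $w$ traces a path in $\cH$ from $o$. Call a maximal run of $J$-letters in $w$ \emph{flippable} if it equals $\alpha$ or $\alpha^{-1}$, is followed by another letter, and is traced on one of the cycles. Let $N(w)$ be the number of flippable runs.

Replacing a flippable run by its inverse gives another reduced word. It has the same endpoint in $\cH$, the same number of letters in each pair $\{i,i^*\}$, and its flippable runs in the same places. The reduced words are thus partitioned into \emph{classes}, that of $w$ having $2^{N(w)}$ elements.

\begin{lemma}\label{lem:flips}
Let $\xi$ have the law~\eqref{eq:ray}. If $m$ is large enough, there is $c_m>0$ such that $\E N(\xi_1\cdots\xi_k)\geq c_mk$ for all large $k$.
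\end{lemma}

\begin{proof}
Here $c,C$ do not depend on $m$. Let $x_l=o\xi_1\cdots\xi_l$. This is a nonbacktracking path, and each permitted step has conditional probability at least $c$.

From any state, the path can cross a bridge downward within two steps. Indeed, all bridges at a non-base vertex lead down. If the path is at a base, or has just come up a bridge, then it can take a $J$-edge to a non-base vertex and cross a bridge there. In particular, the expected time until the next downward crossing of a bridge is always at most $C$.

Call a step \emph{exceptional} if it goes up or enters an antipode. At time $0$, and after any downward crossing of a bridge, no exceptional step occurs before the next such crossing unless the next $2m$ letters all lie in $J$. So every exceptional step belongs to a stretch that begins with the last of $2m$ consecutive $J$-letters and ends at the next downward crossing. A given block of $2m$ letters lies in $J$ with probability at most $(1-c)^{2m-1}$. Hence the expected number of exceptional steps among the first $k$ is at most $C(1-c)^{2m}k$.

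Put $Q_l=-\log\phi(x_l)\geq0$, so that $Q_0=0$. By~\eqref{eq:phi} and~\eqref{eq:lip},
\[
Q_{l+1}-Q_l\leq-\log\omega_{\xi_{l+1}}+2C_0\mathbf 1\{Q_l\leq C_0\}+2C_0\mathbf 1\{\text{step }l+1\text{ is exceptional}\}\,.
\]
Sum over $l<k$ and take expectations. By~\eqref{eq:drift}, if $m$ is large then
\[
\E\,\#\{l<k:Q_l\leq C_0\}\geq ck\qquad\text{for all large }k\,.
\]

Suppose that $Q_l\leq C_0$. With conditional probability at least $c^{2m+3}$, the path crosses a bridge downward within two steps, then spells $\alpha$, and then takes a letter outside $J$. The base that it enters has $-\log\phi\leq3C_0$ by~\eqref{eq:lip}, so it carries a cycle, and this run is flippable. Each flippable run arises in this way from at most two values of $l$. The lemma follows.
\end{proof}

To obtain a graph as in part (a), assume $q\neq p'$ and take $v=v^p$, which is allowed by~\eqref{eq:pprime}. By the remark after~\eqref{eq:green}, $W_t$ is uniformly distributed on its class, given the class. The class determines $oW_t$. Therefore
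\[
H(oW_t)\leq H(W_t)-\E N(W_t)\log2\,.
\]
The walk on $T$ has positive speed. So, for some $c>0$, with probability $1-o(1)$ the word $W_t$ begins with the first $\lfloor ct\rfloor$ letters of its limit ray. Since $N$ cannot decrease when a word is extended, Lemma~\ref{lem:flips} gives $\liminf\E N(W_t)/t>0$. Hence $\limsup H(oW_t)/t<h_p$, as required.

For part (b), assume $q\neq p$ and take $v=(u^p)^2\neq(u^q)^2$. Suppose that $\|P_p\|_{\ell^2(\cH)}\leq\rho_p$, and let $t=t(\theta)$ be defined from $p$ with $\theta<\theta_*$. Then $g=\sum_kE^{-k-1}P_p^k\delta_o$ belongs to $\ell^2(\cH)$. By~\eqref{eq:green}, $g(x)=\theta\sum_{w:\,ow=x}t(w)$, and so
\[
\theta^{-2}\|g\|^2\geq\sum_wt(w)^2\,2^{N(w)}\geq\sum_{k\geq1}\Big(\min_i\frac{t_i}{u^p_i}\Big)^{2k}\,\E\,2^{N(\xi_1\cdots\xi_k)}\,.
\]
By Lemma~\ref{lem:flips} and Jensen's inequality, the last series diverges when $\theta$ is close to $\theta_*$. This contradiction completes the proofs of Proposition~\ref{prop:infinite} and of Theorems~\ref{thm:cutoff} and~\ref{thm:AB}. \qed

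\section{Slow mixing from every starting point}\label{sec:every}

Theorem~\ref{thm:every} will be deduced from the following statement, in which $u=u^p$.

\begin{proposition}\label{prop:growth}
Let $p$ be a weight vector and let $M\geq2(\sum_iu_i)^2$ be an integer. There is a $p$-Ramanujan sequence in which, uniformly in $t$, every ball of radius $t$ has at most $n^{o(1)}(2M)^t$ vertices.
\end{proposition}

The graphs are lifts that use only $M$ permutations and their inverses, assigned to the edges at random. Random edge labels on a graph with isolated short cycles were used by Mohanty, O'Donnell and Paredes~\cite{MOP} to construct nearly Ramanujan $2$-lifts.

Let $\F$ be the free group on $M$ generators, and let $\Lambda$ be the set of these generators and their inverses. Let $Z$ run through a $p$-Ramanujan sequence drawn from the model of Section~\ref{sec:worst}, in which every ball of radius $\ell=\lfloor c_d\log|Z|\rfloor$ contains at most one cycle. A \emph{labeling} assigns to each directed edge $(z,i)$ an element $b(z,i)\in\Lambda$, with $b(zi,i^*)=b(z,i)^{-1}$. If $\F$ acts on a set $Y$ on the right, then $Z\times Y$ is a Schreier graph under
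\[
(z,y)\,i=(zi,\;y\,b(z,i))\,.
\]

\begin{lemma}\label{lem:label}
There are labelings for which $\|P_p\|_{\ell^2(Z\times\F)}\leq\rho_p+o(1)$ as $|Z|\to\infty$.
\end{lemma}

\begin{proof}
Label the edges independently and uniformly, and write $P$ for $P_p$ on $Z\times\F$. Fix $K\geq1$ and let $k=\lceil K\log|Z|\rceil$.

Haagerup's inequality~\cite{Haa} states that convolution by a function $f$ supported in the ball of radius $k$ in $\F$ has norm at most $(k+1)^{3/2}\|f\|_2$. Apply it to each of the $|Z|^2$ blocks of $P^k$. This gives
\[
\|P\|^{2k}\leq(k+1)^3\sum_{z\in Z}P^{2k}\big((z,e),(z,e)\big)\,.
\]
By~\eqref{eq:eigen}, we have $P_pu(\cdot)\leq\rho_pu(\cdot)$ on $T$, and so $\P(W_{2k}=w)\leq\rho_p^{2k}u(w)$. Let $b(z,w)$ be the product of the labels along the path that the reduced word $w$ traces from $z$. Then
\begin{equation}\label{eq:trace}
\E\|P\|^{2k}\leq(k+1)^3\rho_p^{2k}\sum_{z\in Z}\ \sum_{|w|\leq2k:\ zw=z}u(w)\,\P\big(b(z,w)=e\big)\,.
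\end{equation}
We claim that the inner sum is at most $k^{C(K)}$.

Convolution by the uniform measure on $\Lambda$ has norm $\sqrt{2M-1}/M\leq\zeta:=\sqrt{2/M}$, by Kesten's theorem~\cite{Kes}. Suppose that exactly $e_1$ edges are traversed once by the path. Given the labels of the other edges, the probability that $b(z,w)=e$ is a matrix entry of a product of unitaries and $e_1$ such convolutions. It is therefore at most $\zeta^{e_1}$.

Cut the path into at most $n_0=\lceil2k/\ell\rceil$ windows of length at most $\ell$. Note that $n_0$ is bounded in terms of $K$. The cycle rank of the traced graph equals the number of steps that use a new edge to reach a vertex visited before. For any two windows, at most two such steps in the later one end at a vertex of the earlier one. Otherwise their union would contain two independent cycles within a ball of radius $\ell$. Likewise, at most one such step in a window ends at an earlier vertex of that window. So the cycle rank is at most $2n_0^2$.

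In the traced graph only $z$ can have degree one. Cutting at $z$ and at the vertices of degree at least three therefore splits it into $O(n_0^2)$ \emph{chains}. The path always traverses a chain from end to end.

Define the \emph{shape} of the path to be the traced graph together with the path on it, up to isomorphism and with the letters forgotten. There are at most $k^{C(K)}$ shapes. Indeed, the graph is specified by a multigraph of bounded size and the lengths of its chains. The path is then specified by its length, the endpoints of its windows, and one bit per window, since a graph with at most one cycle has at most two nonbacktracking paths with given endpoints and length.

Given the shape, $w$ is determined by the reduced words written on the chains. We sum over these words, ignoring the requirement that they close up in $Z$. A chain of length $l$ that is traversed once contributes a factor of at most $(\zeta\sum_iu_i)^l\leq1$. A chain traversed more than once contributes at most $\sum_{|w'|=l}u(w')^2\leq2$, by~\eqref{eq:ray}. This proves the claim.

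By~\eqref{eq:trace}, some labeling has $\|P\|\leq(|Z|\,k^{C(K)+4})^{1/(2k)}\rho_p\leq(e^{1/(2K)}+o(1))\rho_p$. Letting $K\to\infty$ slowly finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Fix $Z$ and a labeling as in Lemma~\ref{lem:label}. Let $\F$ act on a finite set $Y$ through independent uniform permutations. On functions that do not depend on $y$, the kernel of $Z\times Y$ acts as the kernel of $Z$. On their orthogonal complement $\ell^2(Z)\otimes\mathbf 1^\perp$, its norm tends in probability to $\|P_p\|_{\ell^2(Z\times\F)}$ as $|Y|\to\infty$. This is property (i) of Section~\ref{sec:worst}, applied with the alphabet $\Lambda$.

We may thus choose $Y$, with $\log|Z|=o(\log|Y|)$, so that the graphs $Z\times Y$ are $p$-Ramanujan. Within $t$ steps the second coordinate can take at most $2(2M)^t$ values, and the first at most $|Z|=n^{o(1)}$.
\end{proof}

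\begin{proof}[Proof of Theorem~\ref{thm:every}]
Let all letters be self-inverse. Give weight $1/8$ to each of four \emph{heavy} letters, and weight $1/(2D)$ to each of $D$ \emph{light} letters, where $D$ is large. As $u^2$ is balanced, $u_i^2<1/3$ for heavy $i$. Hence $\theta_*=8u_i/(1-u_i^2)<7$, and $\sum_iu_i\leq\theta_*<7$ by~\eqref{eq:t}. So Proposition~\ref{prop:growth} applies with $M=100$, whatever the value of $D$. Counting the vertices that the walk can reach gives
\[
\min_x\tmix^{(x)}(1-\epsilon)\geq(1-o(1))\frac{\log n}{\log200}\,.
\]

It remains to check that $h_p\to\infty$ with $D$. Write $v=v^p$. For light $i$ we have $v_i\leq u_i\leq7/(2D)$. If $W_t$ ends in the letter $j$, then the conditional mean increment of $-\log v(W_t)$ is
\[
\sum_ip_i\log\frac1{v_i}-2p_j\log\frac1{v_j}\geq\Big(\frac12-\frac1D\Big)\log\frac{2D}7\,,
\]
and the same bound holds if $W_t=e$. Since $\P(W_t=w)\leq v(w)$, we have $H(W_t)\geq\E[-\log v(W_t)]$. Therefore $h_p\geq(\frac12-\frac1D)\log(2D/7)$, which exceeds $2K\log200$ for large $D$.
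\end{proof}

\end{document}
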